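\documentclass[11pt,reqno]{amsart}
\usepackage{times,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\k{\kappa}
\def\l{\lambda}
\def\G{\Gamma}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cS{{\mathcal S}}
\def\hG{\widehat{\mathcal G}}
\def\mfK{{\mathfrak K}}
\def\kvc{\kappa_{\text{\rm vc-tree}}}
\def\ktree{\kappa_{\text{\rm tree}}}
\def\tw{\operatorname{tw}}
\def\del{\setminus}

\title{A Converse to the Cut-Set Bounds for Realizations\\ of Linear Codes on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cut-set bounds limit the dimension of a linear code of given minimum distance that can be realized on a given graph with small state spaces or small local constraint codes. We prove that these limits are attained, up to absolute constant factors in each parameter, over every finite field and for every placement of the coordinates, every distance and every complexity. For state complexity this holds on all graphs, and for constraint complexity on all graphs of bounded degree. In particular, the least $\k$-complexity with which a good code of length $n$ can be realized on a bounded-degree graph of vc-treewidth $\ell$ is $\Theta(\lceil n/\ell\rceil)$, even for binary codes. This sharpens Kashyap's lower bound $\Omega(n/(\ell\log n))$ and supplies a matching construction on every such graph. The degree condition cannot be dropped: for good codes on the $m$-cube, we improve the treewidth bound by a further factor of order $\sqrt m$.
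\end{abstract}

\maketitle

\section{Introduction\label{intro}}

A graphical realization describes a linear code by local constraints on the vertices of a graph, which communicate through state variables on the edges \cite{WLK95},\cite{For01}. The cost of sum-product decoding is governed by the largest dimension of a local constraint code, called the $\k$-complexity of the realization. It is therefore natural to ask which code parameters a given graph can support at a given complexity.

Kashyap \cite{K} approached this question through his Vertex-Cut Bound. Let $\k(\cC;\cG)$ be the least $\k$-complexity of a realization of an $[n,k,d]$ code $\cC$ on a graph $\cG$, let $\ktree(\cC)$ be its minimum over trees, and let $\kvc(\cG)$ be the vc-treewidth of $\cG$. He proved \cite[Corollary~6.6 and Proposition~6.8]{K} that
\begin{equation}
\k(\cC;\cG)\ \geq\ \frac{\ktree(\cC)}{\kvc(\cG)}\ \geq\ \frac{k(d-1)}{n\,(3+2\log_2(n-1))\,\kvc(\cG)} .
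\label{old_bnd}
\end{equation}
Thus, good codes of low complexity need graphs of large treewidth. He left open how tight such bounds are in general. The quantity $\ktree(\cC)$ was later determined for MDS and Reed--Muller codes \cite{KT}.

Closely related separator bounds were found by Bravyi, Poulin and Terhal \cite{BPT} for lattices, and by Baspin and Krishna \cite{BK} for quantum codes on general graphs. The closest earlier converse that we know of is due to Baspin \cite{Bas}. He showed that the classical bound of \cite{BPT} is tight in every Euclidean dimension. He also showed that an $n$-vertex bounded-degree $\epsilon$-expander supports a local code of length $\Theta(n)$ whose dimension and distance are $\epsilon^2n$ up to logarithmic factors, and observed that dimension $\Omega(\epsilon n)$ and distance $\Omega(n)$ would be needed to saturate his upper bound. Drucker and Li \cite{DL} obtained good codes from arbitrary superconcentrators, over fields of size exponential in the size of the graph.

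The main result of this paper, Theorem~\ref{main_thm}, is a converse to the cut-set bounds that loses only constant factors and holds over every field. We state it in Section~\ref{bound_section}. Rather than embed a known code in the graph, we choose the local constraints at random. Over a fixed field, this fails if done naively, since a long narrow part of the graph offers too many places at which information can be lost. In Section~\ref{network_section}, we show that any graph can be simplified, without decreasing the cuts that matter, until the size of each vertex set is polynomial in the size of its boundary. The simplified graph has only exponentially many relevant cuts of each size, and in Section~\ref{random_section} we deduce that random constraints of constant dimension succeed on it. Section~\ref{proof_section} completes the proof.

In Section~\ref{treewidth_section}, we return to (\ref{old_bnd}). A short separator argument removes the logarithm, and our converse shows that, for good codes, the resulting bound has the right order on every graph of bounded degree. We also obtain the parameters sought by Baspin. Finally, we prove a stronger lower bound on the hypercube, which shows that some restriction on the degrees is necessary. Section~\ref{conclusion} discusses what remains open.

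\section{Background and Notation\label{background_section}}

Throughout, $\F$ is an arbitrary finite field with $q$ elements, and codes are linear over $\F$. We write $t^+=\max\{t,0\}$.

\subsection{Graphs}
The symbol $\cG=(V,E)$ always denotes a finite connected graph. Auxiliary graphs may have loops and parallel edges. For a vertex set $A$, we let $\partial A$ be the set of edges with exactly one end in $A$. We will use the standard inequality
\begin{equation}
|\partial(A\del Y)|+|\partial(Y\del A)|\leq|\partial A|+|\partial Y|.
\label{posimod}
\end{equation}
If a set $T$ of vertices has been designated as \emph{terminals} in a graph $H$, then for $S\subseteq T$ we put
$$
\l_H(S)=\min\{|\partial A|:\ A\subseteq V(H),\ A\cap T=S\}.
$$

A \emph{vertex-cut tree} of $\cG$ \cite{K} is a tree whose nodes $z$ carry \emph{bags} $\beta(z)\subseteq V$ that cover $V$ and have the following property. For a node $z$, take the union of the bags in each branch of the tree at $z$, and remove $\beta(z)$; the resulting sets must be disjoint, with no edges between them. The \emph{vc-treewidth} $\kvc(\cG)$ is the least possible size of a largest bag. The definition implies that the nodes whose bags meet a given connected set of vertices form a subtree. If $\tw(\cG)$ denotes ordinary treewidth, then
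\begin{equation}
\tfrac12(\tw(\cG)+1)\leq\kvc(\cG)\leq\tw(\cG)+1.
\label{tw_eq}
\end{equation}
The second inequality is \cite[Lemma~5.2]{K}. For the first, subdivide each edge of the tree, and give the new node the union of the two adjacent bags; this yields a tree decomposition of $\cG$.

\subsection{Graphical Realizations}
A \emph{graph decomposition} of an index set $I$ is a pair $(\cG,\omega)$ with $\omega:I\to V$. We say that a set $U\subseteq V$ \emph{carries} the indices in $\omega^{-1}(U)$. A \emph{realization} $\G$ extending $(\cG,\omega)$ assigns a vector space $\cS_e$ of \emph{states} to each edge, and a linear \emph{local constraint} $C_v\subseteq\F^{\omega^{-1}(v)}\oplus\bigoplus_{e\ni v}\cS_e$ to each vertex. A configuration of symbols and states is \emph{valid} if it satisfies all the local constraints. The code realized by $\G$ is the projection onto $\F^I$ of the space of valid configurations. The state complexity and the $\k$-complexity of $\G$ are
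$$
\sigma(\G)=\max_e\dim(\cS_e),\qquad \k(\G)=\max_v\dim(C_v),
$$
and $\k(\cC;\cG)$ is the minimum of $\k(\G)$ over all $\omega$ and all realizations of $\cC$. In \cite{K}, every state and local configuration is required to occur in a valid configuration. This can always be arranged without increasing any dimension, so we ignore the requirement.

\section{Cut-Set Bounds and Their Converse\label{bound_section}}

Fix a graph decomposition $(\cG,\omega)$ of an index set $I$ of size $n$, and integers $r\geq1$ and $1\leq d\leq n$. Define
\begin{align*}
\Phi(r,d)&=\min_{X\subseteq E}\Big\{r|X|+\sum_J(|J|-d+1)^+\Big\},\\
\Psi(r,d)&=\min_{W\subseteq V}\Big\{r|W|+\sum_J(|J|-d+1)^+\Big\},
\end{align*}
where $J$ runs over the index sets carried by the components of $\cG\del X$ in the first line, and of $\cG-W$ in the second. The following proposition combines the Singleton bound with the Edge-Cut Bound \cite{WLK95},\cite{For01} and the Vertex-Cut Bound \cite{K}. It is essentially known.

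\begin{proposition}
Let $\cC$ have minimum distance at least $d$, and let $\G$ be a realization of $\cC$ extending $(\cG,\omega)$. If $\sigma(\G)\leq r$, then $\dim(\cC)\leq\Phi(r,d)$. If $\k(\G)\leq r$, then $\dim(\cC)\leq\Psi(r,d)$.
\label{upper_prop}
\end{proposition}
\begin{proof}
The valid configurations that vanish on $X$ (resp.\ whose local configurations vanish on $W$) form a subspace of codimension at most $r|X|$ (resp.\ $r|W|$). Each of them is a sum of valid configurations supported on single components. The codewords supported on $J$ form a space of dimension at most $(|J|-d+1)^+$.
\end{proof}

Our main theorem says that there is no other obstruction.

\begin{theorem}[The Converse Theorem]
There is an absolute constant $K$ such that the following hold for every finite field, every graph decomposition $(\cG,\omega)$, and all $r$ and $d$ as above.
\begin{itemize}
\item[(a)] Some code of dimension at least $\Phi(r,d)/K$ and minimum distance at least $d/K$ has a realization $\G$ extending $(\cG,\omega)$ with $\sigma(\G)\leq Kr$.
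\item[(b)] If all degrees in $\cG$ are at most $\Delta$, where $\Delta\geq1$, then some code of dimension at least $\Psi(r,d)/K$ and minimum distance at least $d/K$ has a realization $\G$ extending $(\cG,\omega)$ with $\k(\G)\leq K\Delta r$.
\end{itemize}
\label{main_thm}
\end{theorem}

The proof occupies the next three sections. We make no attempt to optimize constants, and fix
$$
b=10^4,\qquad B=4b,\qquad K=8B.
$$

\section{Irreducible Networks\label{network_section}}

\begin{definition}
A \emph{network} is a graph $H$ with a set $T$ of at least two terminals, such that the terminals have degree two and lie in one component, and all other vertices, called \emph{inner}, have degree four.
\end{definition}

To \emph{split} an inner vertex is to divide its four edge-ends into two pairs, delete the vertex, and join the ends in each pair. Closed curves with no vertex on them are discarded. There are three ways to split a vertex, and none of them increases $\l_H$. A network is \emph{irreducible} if every splitting decreases $\l_H(S)$ for some $S$. Any network can be turned by splittings into an irreducible network with the same function $\l_H$.

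An irreducible network is connected, since splitting in a component without terminals changes nothing. It has no loops, since an inner vertex with a loop can be split so as to join its other two edge-ends, which preserves $\l_H$. Call an orientation \emph{balanced} if every inner vertex has two outgoing edges.

\begin{lemma}
Let $v$ be an inner vertex of an irreducible network $H$. There are three balanced orientations, with three different pairs of edges leaving $v$, in none of which $v$ lies on a directed cycle.
\label{orient_lemma}
\end{lemma}
\begin{proof}
Let $H'$ come from one of the three splittings of $v$. Choose $S$ and $A\subseteq V(H')$ with $A\cap T=S$ and $|\partial_{H'}A|<\l_H(S)$. Then $|\partial_{H'}A|$ is smaller than both $|\partial_HA|$ and $|\partial_H(A\cup\{v\})|$. This is possible only if exactly two edges join $v$ to $A$ and they form one of the pairs of the splitting. In that case, both cuts in $H$ have size $|\partial_{H'}A|+2$. All cuts in $H$ are even, so both have size $\l_H(S)$.

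By Menger's theorem, there are $\l_H(S)$ edge-disjoint paths from $S$ to $T\del S$. Orient them away from $S$. The remaining edges have even degree at each inner vertex, so the orientation extends to a balanced one. The paths use every edge of both cuts, in the outward direction. Hence no edge enters $A$ or $A\cup\{v\}$. It follows that $v$ is on no directed cycle, and that the edges leaving $v$ form a pair of the splitting. Different splittings have no pair in common.
\end{proof}

The next theorem is the key step. Its proof is in the spirit of the linear-algebraic cut-covering lemma of Kratsch and Wahlstr\"om \cite{KW}. Their lemma shrinks a graph by operations that may increase its capacity, which we cannot afford.

\begin{theorem}
In an irreducible network, every set $U$ of inner vertices satisfies $|U|\leq(|\partial U|/2)^6$.
\label{iso_thm}
\end{theorem}
\begin{proof}
Assume that $U\neq\emptyset$, and put $h=|\partial U|/2$. Let $E_U$ be the set of the $2|U|+h$ edges with an end in $U$. Form a matrix $M$ with two rows for each $v\in U$ and one column for each $e\in E_U$. The entries in the rows of $v$ and the columns of the edges at $v$ are independent indeterminates, and all other entries are zero. We work over the field of rational functions in these indeterminates.

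Given a balanced orientation, let $D$ be the set of edges with tail in $U$. The square submatrix $M_D$ is nonsingular: if we match the rows of each vertex with its outgoing edges, then $M_D$ specializes to the identity. Let $N$ be the right inverse of $M$ whose rows in $D$ form $M_D^{-1}$ and whose other $h$ rows are zero. Grouped by vertices, the $(u,v)$ block of $M_D$ vanishes unless $u=v$ or there is an edge from $v$ to $u$. Since $M_D^{-1}$ is a polynomial in $M_D$, an entry $N(e,\rho)$, with $\rho$ a row of $v$, vanishes unless the tail of $e$ is reachable from $v$. Write $N[u,v]$ for the $4\times2$ submatrix indexed by the edges at $u$ and the rows of $v$. If $v$ is on no directed cycle, then:
\begin{itemize}
\item[(i)] for each $u\neq v$, either $N[u,v]=0$ or $N[v,u]=0$;
\item[(ii)] the nonzero rows of $N[v,v]$ are exactly those of the two edges leaving $v$.
\end{itemize}
For (ii), the rows of the entering edges vanish, while $N[v,v]$ has rank two because $MN$ is the identity.

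Next, we compare these right inverses. Let $N_0$ be one of them, let $Y$ consist of the rows of $N_0$ indexed by the $h$ edges that leave $U$ in its orientation, and let the $h$ columns of $X$ be a basis of $\ker M$. For any other $N$ we have $N-N_0=XL$ for some matrix $L$. Restrict this equation to the $h$ rows outside $D$, which lie in $\partial U$. There $N$ vanishes, each row of $N_0$ is zero or a row of $Y$, and $X$ is invertible because $M_D$ is. Thus the rows of $L$ lie in the row space of $Y$. Consequently, the difference of any two of our right inverses has the form
\begin{equation}
XZY,\qquad Z\text{ an }h\times h\text{ matrix},
\label{lowrank}
\end{equation}
where $X$ and $Y$ are fixed.

For each $v\in U$, let $N_v^1,N_v^2,N_v^3$ come from the orientations of Lemma~\ref{orient_lemma}. For each of the three pairs $p=(i,j)$ with $i<j$, put $F_v^p=N_v^i-N_v^j$. By (ii), we can choose an edge $e_v^p$ at $v$ and a row $\rho_v^p$ of $v$ with $F_v^p(e_v^p,\rho_v^p)\neq0$. Define a $U\times U$ matrix by
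$$
\Theta(v,u)=\prod_pF_v^p(e_u^p,\rho_v^p)\,F_v^p(e_v^p,\rho_u^p).
$$
Its diagonal entries are nonzero. If $u\neq v$, then two of $N_v^1,N_v^2,N_v^3$ satisfy the same alternative in (i), so one of the six factors is zero. Hence $\Theta$ has rank $|U|$. By (\ref{lowrank}), on the other hand, each factor is the inner product of a vector of length $h$ depending only on $v$ with one depending only on $u$. So $\Theta$ is an entrywise product of six matrices of rank at most $h$, and has rank at most $h^6$.
\end{proof}

A \emph{region} of a network $H$ is a connected vertex set $A$ that contains a terminal, such that every component of $H-A$ also contains a terminal. For any vertex set $A$, put $\|A\|=|\partial A|+2|A\cap T|$.

We now count regions. That isoperimetry bounds the number of minimal cuts is a recent discovery in percolation theory; see Hartarsky, Severo and Teixeira \cite{HST} and the work cited there, which builds on \cite{EST} and on Karger's random contractions \cite{Kar}. We claim no novelty for the method, and include a proof of the finite statement that we need.

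\begin{lemma}
In an irreducible network, each terminal lies in at most $2^{54m}$ regions $A$ with $\|A\|=m$.
\label{count_lemma}
\end{lemma}
\begin{proof}
Add a vertex $\infty$, joined by two edges to each terminal. In the new graph, a set $P\not\ni\infty$ has $\|P\|$ boundary edges, and the complement of a region is connected. Theorem~\ref{iso_thm}, applied to $P\del T$, gives $|P|\leq\|P\|/2+(\|P\|/2)^6\leq\|P\|^6$.

Start with the partition into singletons. In each round $j=0,1,\ldots$, every part not containing $\infty$ independently picks a uniformly random boundary edge, and parts joined by picked edges are merged. At the start of round $j$, every part $P\not\ni\infty$ has $|P|\geq2^j$, and hence $\|P\|\geq2^{j/6}$. Eventually only one part remains.

Fix a region $A$ with $\|A\|=m$. Suppose that, at the start of round $j$, no boundary edge of $A$ has been picked and $A$ is not a part. Let $P\not\ni\infty$ be a part with $w$ boundary edges, $a$ of which are boundary edges of $A$. Since $A$ and its complement are connected, $a\leq w-1$. If $a>0$, then
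$$
1-a/w\ \geq\ w^{-a/(w-1)}\ \geq\ \exp(-a/\sqrt w)\ \geq\ \exp(-a\,2^{-j/12}),
$$
by concavity of $\ln(1-a/w)$ in $a$ and the inequality $\ln w\leq(w-1)/\sqrt w$. The numbers $a$ sum to at most $2m$. So, with probability at least $\exp(-2m\,2^{-j/12})$, no boundary edge of $A$ is picked in round $j$. As $\sum_j2^{-j/12}<18$, the set $A$ is a part at some time with probability at least $e^{-36m}$.

This can happen only in a round $j\leq6\log_2m$, and in each round only one part contains the given terminal. The number of regions in question is therefore at most $(1+6\log_2m)e^{36m}\leq e^{37m}\leq2^{54m}$.
\end{proof}

\section{Random Local Constraints\label{random_section}}

For a set $T$ of terminals, we call the elements of $(\F^B)^T$ \emph{words}. The \emph{support} of a word $y$ is $\{x\in T:y_x\neq0\}$. This section is devoted to the following result.

\begin{proposition}
Let $\hG$ be a connected graph, and let $T$ be a set of at least two of its leaves. Give each edge the state space $\F^B$. Linear constraints can be placed on the vertices so that the space $\cD$ of words appearing on the edges at $T$ in valid configurations has these properties:
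\begin{itemize}
\item[(a)] $\dim(\cD)\geq|T|/2$;
\item[(b)] the support of each nonzero word of $\cD$ contains a nonempty set $S$ with $\l_{\hG}(S)<|S|/40$.
\end{itemize}
\label{core_prop}
\end{proposition}

We first pass to a network. Double every edge of $\hG$, and subdivide each resulting edge by a temporary vertex. An original vertex $v\notin T$ now has $2h$ neighbours, for some $h$. Delete $v$, and join these neighbours in pairs by $h$ paths, called strands, so that every two strands cross once, at a new vertex of degree four.

This does not decrease $\l$. Indeed, suppose that a cut has $p$ of the $2h$ neighbours on one side. A strand with ends on opposite sides is a path across the cut. A strand with both ends on one side, together with a strand with both ends on the other, gives two edge-disjoint paths across the cut. So the cut contains at least $\min\{p,2h-p\}$ edges of the strands, which is what it costs to put $v$ on the majority side.

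Now suppress the temporary vertices, and split vertices, preserving $\l$, until we have an irreducible network $H$. Then $\l_H\geq\l_{\hG}$. Each vertex of $H$ is located at a vertex of $\hG$, and the edges of $H$ run along $\hG$, using each of its edges at most twice. Hence any system of linear constraints on $H$ with state space $\Sigma=\F^{2b}$ can be simulated on $\hG$ with state space $\Sigma^2=\F^B$. It suffices to prove the proposition for $H$, where the entry of a word at a terminal is the pair of states on its two edges.

Give $\Sigma$ a symplectic form and orient the edges of $H$ arbitrarily. At each vertex $v$, give $\Omega_v=\bigoplus_{e\ni v}\Sigma$ the sum of these forms, with sign $+$ for outgoing and $-$ for incoming edges. Choose local constraints $L_v\subseteq\Omega_v$ independently and uniformly at random, as follows. At an inner vertex, $L_v$ is a Lagrangian subspace, that is, an isotropic subspace of dimension $4b$. At a terminal, it is any subspace of dimension $2b+1$. Let $\cD_0$ be the resulting space of words.

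\begin{lemma}
For every choice of the constraints, $\dim(\cD_0)\geq|T|$.
\label{dim_lemma}
\end{lemma}
\begin{proof}
Put $\Omega=\bigoplus_v\Omega_v$ and $\Omega_T=\bigoplus_{x\in T}\Omega_x$. The vectors that agree at the two ends of every edge form a Lagrangian subspace $\cE$ of $\Omega$. Let $L$ be the direct sum of the inner constraints, so that $L^\perp=\Omega_T\oplus L$. The words allowed by the inner constraints form a space isomorphic to $(\cE\cap L^\perp)/(\cE\cap L)$. Since $\cE\cap L^\perp=(\cE+L)^\perp$, this space has dimension $\dim\Omega-\dim\cE-\dim L=2b|T|$. Each terminal imposes $2b-1$ further conditions.
\end{proof}

Put $\theta=q^{-b}$. Call a nonzero word of $\cD_0$ \emph{minimal} if its support is minimal under inclusion, and let $n_S$ be the number of minimal words with support $S$. Let $\mfK$ be the space of valid configurations whose word is zero. This space may be very large, and we compensate by weighting each outcome by $|\mfK|$. The resulting sums are Ising partition functions, as in the analysis of random tensor networks of large bond dimension \cite{HNQ},\cite{NW}, and we compare them by a Peierls argument.

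\begin{lemma}
For each nonempty $S\subseteq T$,
$$
\E\big[|\mfK|\,n_S\big]\ \leq\ \E\big[|\mfK|\big]\cdot q^{|S|}\sum_A\theta^{|\partial A|},
$$
where the sum is over the regions $A$ with $A\cap T=S$.
\label{moment_lemma}
\end{lemma}
\begin{proof}
Let $z$ be an assignment of states, with local configurations $z_v$. The symplectic group is transitive on nonzero vectors, so at an inner vertex,
\begin{equation}
\Pr[z_v\in L_v]=\frac{\mathbf 1[z_v=0]+\theta^4}{1+\theta^4}.
\label{prob_eq}
\end{equation}
At a terminal $x$ with $z_x\neq0$, we have $\Pr[z_x\in L_x]\leq q\theta^2$. Let $\gamma=(1+\theta^4)^{-|V(H)\del T|}$, and let $e(U)$ be the number of edges inside $U$. Expand the product of (\ref{prob_eq}) over the inner vertices, letting $U$ be the set at which the term $\theta^4$ is taken. The state assignments that contribute are those vanishing on all edges not inside $U$. Thus
$$
\E|\mfK|=\gamma\sum_{U\cap T=\emptyset}\theta^{4|U|-2e(U)}=\gamma\sum_{U\cap T=\emptyset}\theta^{|\partial U|}.
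$$

The product $|\mfK|\,n_S$ counts the valid configurations whose word is minimal with support $S$. For such a configuration, consider the subgraph formed by the edges with nonzero states. The restriction to any one component is again valid, so by minimality $S$ lies in a single component. Expanding as before, with $S$ now included in $U$, we obtain
$$
\E\big[|\mfK|\,n_S\big]\leq\gamma\,q^{|S|}\sum_U\theta^{2|S|+4|U\del T|-2e(U)}=\gamma\,q^{|S|}\sum_U\theta^{|\partial U|}.
$$
Here $U$ runs over the sets with $U\cap T=S$ for which $S$ lies in one component $U_0$ of the subgraph induced by $U$.

Given such a $U$, let $A$ be the union of $U_0$ and all terminal-free components of $H-U_0$. Then $A$ is a region, $A\cap T=S$, and $\partial A\subseteq\partial U$. The symmetric difference $U'=U\triangle A$ contains no terminal, and $|\partial U|=|\partial A|+|\partial U'|$. Since $(A,U')$ determines $U$, the lemma follows.
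\end{proof}

\begin{proof}[Proof of Proposition~\ref{core_prop}]
Call a minimal word \emph{bad} if its support $S$ has $\l_H(S)\geq|S|/40$. If $A$ is a region with $A\cap T=S$ for such an $S$, and $m=\|A\|$, then $|\partial A|\geq1$ and $m\leq81|\partial A|$. Hence $b|\partial A|\geq b/2+60m$, and
$$
q^{|S|}\theta^{|\partial A|}\leq2^{-b/2}\,2^{-59m}.
$$
By Lemma~\ref{count_lemma}, the sum of these terms over all such $S$ and $A$ is at most $2^{-b/2}|T|$. By Lemma~\ref{moment_lemma}, some choice of the constraints has at most $2^{-b/2}|T|$ bad words.

For each bad word, choose a terminal in its support, and replace the constraint there by $\{0\}$. Let $\cD\subseteq\cD_0$ be the new space of words. Its codimension in $\cD_0$ is at most $B\,2^{-b/2}|T|\leq|T|/2$, so Lemma~\ref{dim_lemma} gives (a). The support of a nonzero word of $\cD$ contains the support of a minimal word of $\cD_0$. That word avoids the chosen terminals, so it is not bad, and (b) follows.
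\end{proof}

\section{Proof of the Converse Theorem\label{proof_section}}

Let $\hG$ be obtained from $\cG$ by replacing each edge with $r$ parallel edges, and attaching each index $i\in I$ to $\omega(i)$ as a new leaf. In this section, $\partial$ refers to $\hG$. Our task is to choose terminals among the leaves, and to share out the coordinates among them.

For $s:V\to\mathbb Z_{\geq0}$ and $U\subseteq V(\hG)$, write $s(U)=\sum_{v\in U\cap V}s(v)$. Call $s$ \emph{admissible} if $s(U)\leq|\partial U|$ whenever $|U\cap I|<d$.

\begin{lemma}
There is an admissible $s$ with $s(V)=\Phi(r,d)$. There is also an admissible $s$ with $s(V)=\Psi(r,d)$ and $s(v)\leq r$ for all $v$.
\label{adm_lemma}
\end{lemma}
\begin{proof}
The number $\Psi(r,d)$ is the least cost $r|W|+|P|$ of a pair $W\subseteq V$, $P\subseteq I$ such that each component of $\cG-W$ carries fewer than $d$ indices outside $P$. Take an optimal pair, and put $s(v)=r\,\mathbf 1[v\in W]+|P\cap\omega^{-1}(v)|$. Then $s(v)\leq r$, for otherwise we could lower the cost by putting $v$ in $W$ and removing its indices from $P$.

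Let $|U\cap I|<d$, and put $U_0=U\cap V$. Replace $W\cap U_0$ by the vertices of $U_0$ that have a neighbour in $V\del U_0$, and replace $P\cap\omega^{-1}(U_0)$ by $\omega^{-1}(U_0)\del U$. Each new component lies inside $U_0$, or lies outside $U_0$ and within an old component. So the new pair is feasible. The cost has fallen by $s(U)$ and risen by at most $|\partial U|$, which proves admissibility.

For $\Phi$, take an optimal pair $(X,P)$, and charge the cost $r$ of each edge of $X$ to one of its ends. The same argument applies, with the edges of $X$ that meet $U_0$ replaced by the edges of $\cG$ between $U_0$ and $V\del U_0$.
\end{proof}

Fix one of these functions $s$, and let $k=s(V)$. If $k<2B$, then the repetition code satisfies the theorem. So assume that $k\geq2B$.

Take a closed walk that traverses each edge of a spanning tree of $\hG$ twice, and rename the indices $0,1,\ldots,n-1$ in the order in which they are visited. For $A\subseteq V(\hG)$, a \emph{switch} is a cyclically consecutive pair of indices, exactly one of which is in $A$. There are at most $2|\partial A|$ switches. Let $M_j$ be the set of indices divisible by $2^j$.

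\begin{lemma}
There is a set $R\subseteq I$ with $|R|=k$ and $0\in R$ such that, for all $A\subseteq V(\hG)$ and $j\geq0$,
\begin{align}
|R\cap A|&\leq s(A)+|\partial A|,\label{R_up}\\
|R\cap M_j\cap A|&\geq\min\{|R\cap A|,\,d/2^j\}-2|\partial A|.\label{R_low}
\end{align}
\label{R_lemma}
\end{lemma}
\begin{proof}
Call a subset of $I$ independent if its elements are the ends of edge-disjoint paths, at most $s(v)$ of which start at each $v\in V$. This defines a matroid (a gammoid). By the max-flow min-cut theorem, the rank of $M\subseteq I$ is $\min_{Y\supseteq M}(s(Y)+|\partial Y|)$. If $Y\supseteq I$, then admissibility, applied to the complement of $Y$, gives $s(Y)+|\partial Y|\geq k$. So the matroid has rank $k$.

The sets $M_j$ decrease from $I$ to the independent set $\{0\}$. We can therefore choose a basis $R$ such that $R\cap M_j$ is a basis of $M_j$ for every $j$. Then $0\in R$, and (\ref{R_up}) holds by independence.

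Choose $Y\supseteq M_j$ with $s(Y)+|\partial Y|=|R\cap M_j|$, and put $U=A\del Y$. Applying (\ref{R_up}) to $Y\del A$, and then (\ref{posimod}), we get
\begin{align*}
|R\cap M_j\cap A|&\geq s(Y)+|\partial Y|-s(Y\del A)-|\partial(Y\del A)|\\
&\geq s(Y\cap A)+|\partial U|-|\partial A|.
\end{align*}
If $|U\cap I|<d$, then $|\partial U|\geq s(U)$, so the last expression is at least $s(A)-|\partial A|\geq|R\cap A|-2|\partial A|$. Otherwise, note that $U$ misses $M_j$. Hence $U\cap I$ is a union of at most $|\partial U|$ intervals, each of length less than $2^j$, and so $|\partial U|\geq d/2^j$. In both cases, (\ref{R_low}) follows.
\end{proof}

List $R$ as $0=p_0<p_1<\cdots<p_{k-1}$. Put $t=\lfloor k/B\rfloor$ and $T=\{p_0,p_B,\ldots,p_{(t-1)B}\}$. These terminals divide $I$ into intervals $I_x$, $x\in T$, where $I_x$ begins at $x$. Each interval contains at least $B$ and fewer than $2B$ elements of $R$.

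\begin{lemma}
If $S\subseteq T$ is nonempty and $\l_{\hG}(S)<|S|/40$, then $\sum_{x\in S}|I_x|\geq d/4$.
\label{weight_lemma}
\end{lemma}
\begin{proof}
Choose $A$ with $A\cap T=S$ and $c=|\partial A|<|S|/40$. Call an interval $I_x$ \emph{mixed} if it meets both $A$ and its complement. At most $2c$ intervals are mixed. Putting $a=B|S|/2$, we have $|R\cap A|\geq B(|S|-2c)\geq a$.

If $d<a$, the lemma is immediate from $|I_x|\geq B$. Otherwise, choose $j\geq0$ with $a\leq d/2^j<2a$. By (\ref{R_low}), there are at least $a-2c$ disjoint blocks of $2^j$ consecutive integers, each beginning at an element of $R\cap M_j\cap A$. Discard the blocks that run past $n-1$ (at most one), that contain a switch (at most $2c$), or that meet a mixed interval (at most $2B$ for each such interval). The number left is at least
$$
a-1-4c-4Bc\ \geq\ a-1-5Bc\ \geq\ a/2,
$$
since $5Bc<a/4$ and $a\geq4$. These blocks lie in $A$ and meet only unmixed intervals, so they are covered by the intervals $I_x$ with $x\in S$. Their total length is at least $2^ja/2>d/4$.
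\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Apply Proposition~\ref{core_prop} to $\hG$ and $T$. Map a word $y\in\cD$ to a vector in $\F^I$ by writing the $B$ entries of $y_x$ periodically along $I_x$, for each $x\in T$. Let $\cC$ be the image of $\cD$. If $y_x\neq0$, then the weight on $I_x$ is at least $\lfloor|I_x|/B\rfloor\geq|I_x|/(2B)$. By Proposition~\ref{core_prop} and Lemma~\ref{weight_lemma}, $\cC$ has dimension at least $t/2\geq k/(4B)$ and minimum distance at least $d/(8B)$.

To realize $\cC$, use the constraints of Proposition~\ref{core_prop}, and in addition copy $y_x$ along the part of the closed walk that runs from $x$ to the last index of $I_x$. The copying uses each edge at most twice. Then merge parallel edges, and absorb each leaf $i$ into $\omega(i)$. We obtain a realization extending $(\cG,\omega)$ whose state spaces have dimension at most $Br+2B\leq3Br$. With the first function of Lemma~\ref{adm_lemma}, this proves (a).

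The local configuration at $v$ is determined by the states on the edges at $v$ and the values $y_x$ with $\omega(x)=v$. By (\ref{R_up}), applied to $\{v\}\cup\omega^{-1}(v)$, there are at most $s(v)+r\Delta$ such terminals. With the second function of Lemma~\ref{adm_lemma}, we get $\dim(C_v)\leq3Br\Delta+B(r+r\Delta)\leq K\Delta r$, which proves (b).
\end{proof}

\section{Bounds in Terms of Treewidth\label{treewidth_section}}

We can now replace (\ref{old_bnd}) by a two-sided statement.

\begin{theorem}
Let $\cG$ be a connected graph, and let $\ell=\kvc(\cG)$.
\begin{itemize}
\item[(a)] Every $[n,k,d]$ code $\cC$ satisfies
$$
\k(\cC;\cG)\geq\frac{k}{\lfloor n/d\rfloor\,\ell}.
$$
In particular, $\ktree(\cC)\geq kd/n$.
\item[(b)] Let all degrees in $\cG$ be at most $\Delta$, where $\Delta\geq1$. For every $n$ and every finite field, there is a code $\cC$ of length $n$, with dimension and minimum distance at least $n/(8K)$, such that $\k(\cC;\cG)\leq4K\Delta\lceil n/\ell\rceil$.
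\end{itemize}
\label{tw_thm}
\end{theorem}
\begin{proof}
(a) Fix $\omega$ and an optimal vertex-cut tree. To each connected subset of $V$ carrying at least $d$ indices, associate the subtree of nodes whose bags meet it. Disjoint subtrees come from disjoint sets, so at most $\lfloor n/d\rfloor$ of these subtrees are pairwise disjoint. For subtrees of a tree, the packing and piercing numbers are equal. Hence some $\lfloor n/d\rfloor$ or fewer nodes meet all the subtrees. If $W$ is the union of their bags, then each component of $\cG-W$ carries fewer than $d$ indices. So $\Psi(r,d)\leq r\lfloor n/d\rfloor\ell$, and Proposition~\ref{upper_prop} applies. Trees have vc-treewidth one.

(b) We use the following standard fact \cite[Section~11.2]{FG}. If $\tw(\cG)>3p$, then there is a set $X$ of $2p+1$ vertices such that, for every $W$ with $|W|\leq p$, some component of $\cG-W$ contains at least $p+1$ vertices of $X$. For $p=0$, such a set exists trivially. Take
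$$
p=\min\big\{\lfloor(n-1)/2\rfloor,\ \lfloor(\ell-2)^+/3\rfloor\big\},
$$
which is allowed by (\ref{tw_eq}). Then $p+1\geq\min\{n/2,\ell/4\}$. Spread the $n$ indices as evenly as possible over $X$, so that any $p+1$ vertices of $X$ carry at least $n/4$ indices. Put $d=\lceil n/8\rceil$ and $r=\lceil n/(p+1)\rceil\leq4\lceil n/\ell\rceil$. Then
$$
\Psi(r,d)\geq\min\{r(p+1),\ n/4-d+1\}\geq n/8,
$$
and Theorem~\ref{main_thm}(b) gives the code.
\end{proof}

By (a), the codes in (b) have $\ktree(\cC)=\Theta(n)$. So, for $n\geq\ell$, they also attain the first inequality of (\ref{old_bnd}) to within a factor $O(\Delta)$, on every graph. Moreover, every graph of treewidth $w$ has a subgraph of maximum degree three and treewidth $\Omega(w/\mathrm{polylog}\,w)$ \cite{CC}. Hence $\Delta$ in (b) may also be replaced by a polylogarithmic function of $\ell$.

The next corollary gives the parameters sought in \cite{Bas}.

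\begin{corollary}
Let $0<\epsilon\leq1/2$, and let $\cG$ be an $n$-vertex graph of bounded degree in which $|\partial U|\geq\epsilon|U|$ whenever $|U|\leq n/2$. Over any finite field, there is a code of length $\Theta(n)$, dimension $\Omega(\epsilon n)$ and minimum distance $\Omega(n)$, with $O(1)$ coordinates on each vertex and edge of $\cG$, defined by parity checks that each involve only one vertex and its incident edges.
\end{corollary}
\begin{proof}
Put one index on each vertex, and take $r=1$ and $d=\lceil n/4\rceil$. Either some component of $\cG\del X$ has more than $n/2$ vertices, or $2|X|\geq\epsilon n$. So $\Phi(1,d)\geq\epsilon n/2$. Take the realization given by Theorem~\ref{main_thm}(a). Among the state coordinates, choose an information set for the space of valid configurations with all symbols zero, and constrain these coordinates to be zero. Each codeword now has exactly one valid configuration, and the valid configurations form the required code.
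\end{proof}

One would like to remove $\Delta$ from Theorems~\ref{main_thm}(b) and \ref{tw_thm}(b) altogether. This is impossible. The reason is that only $\sum_v\dim(C_v)$ of the equations imposed by the edges can be independent, however many edges there are. We exploit this on the $m$-cube $Q_m$, whose vertex set is $\{0,1\}^m$.

\begin{theorem}
Every $[n,k,d]$ code $\cC$ satisfies
$$
\k(\cC;Q_m)\geq\frac{kd}{32\,n}\cdot\frac{m}{2^m}.
$$
\label{cube_thm}
\end{theorem}
\begin{proof}
Consider a realization of $\k$-complexity $\k$, and put $\mu=\k2^m/m$. The valid configurations form the subspace of $\bigoplus_vC_v$ defined by one equation for each coordinate of each state space, stating that its values at the two ends of the edge agree. Keep a maximal independent set of these equations. At most $m\mu$ are kept. So we can fix $h=\lceil m/2\rceil$ directions of the cube, each having at most $2\mu$ kept equations on its edges.

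Starting from $Q_m$, repeatedly halve a subcube along one of these directions, as long as this can be done with both halves carrying at least $d/4$ indices. We end with at most $4n/d$ subcubes. At most $(4n/d)\,2\mu$ kept equations join different subcubes.

Let $D$ be a final subcube. In each of the $h$ directions, there is a \emph{rare} value in $\{0,1\}$ such that the vertices of $D$ with that value carry fewer than $d/4$ indices. Let $W_D$ be the set of vertices of $D$ with at most $h/4$ rare coordinates. By averaging, $D\del W_D$ carries fewer than $d$ indices. By Hoeffding's inequality, $|W_D|\leq2^me^{-h/8}\leq6\cdot2^m/m$.

Now require of a valid configuration that it vanish at all vertices of each $W_D$, and that both sides of each kept equation joining different subcubes be zero. These are at most $(4n/d)(6\mu+2\mu)$ linear conditions. If they hold, then the restriction of the configuration to any one subcube, extended by zero, satisfies all kept equations and so is valid. Its codeword has weight less than $d$, and is therefore zero. Thus the conditions force the whole codeword to be zero, and $k\leq32\mu n/d$.
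\end{proof}

The treewidth of $Q_m$ is $\Theta(2^m/\sqrt m)$ \cite{CK}. By (\ref{tw_eq}), the bounds (\ref{old_bnd}) and Theorem~\ref{tw_thm}(a) give at most $O(n\sqrt m/2^m)$ on $Q_m$, whereas Theorem~\ref{cube_thm} gives $\Omega(nm/2^m)$ for good codes. Taking $n=2^m$, we see that the factor $\Delta$ in Theorem~\ref{tw_thm}(b), and hence in Theorem~\ref{main_thm}(b), cannot be replaced by any function that is $o(\sqrt\Delta)$.

\section{Concluding Remarks\label{conclusion}}

Our converse chooses the code to suit the graph. Kashyap \cite{K} also asked for realizations of a \emph{prescribed} code that come close to the cut-set bounds, and these do not exist in general. Take a cubic expander on $n$ vertices, with $n$ large and one index on each vertex. The Vertex-Cut Bound gives only a constant lower bound on $\k$-complexity, whatever the code. But a realization of $\k$-complexity at most $\k$ is specified by $n\k(3\k+1)$ field elements, and there are at least $q^{n^2/4}$ codes of dimension $n/2$. So almost all of these codes need $\k>\sqrt n/4$.

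Several questions remain. We have not determined the optimal $\k$-complexity to within a constant factor on graphs of unbounded degree; the worst-case loss in Theorem~\ref{main_thm}(b) lies between the orders $\sqrt\Delta$ and $\Delta$. Our constant $K$ is very large, and the proof gives no efficient construction. Finally, it would be of interest to know whether codes with these parameters can be decoded well by the sum-product algorithm on the given graph.

\end{document}
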